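\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\ZA}{\cat{Z}(\cat{A})}
\newcommand{\ZXBF}{\ZA\textnormal{-}\mathbf{XBF}}
\newcommand{\GXBF}{(G,\omega)\textnormal{-}\mathbf{XBF}}
\newcommand{\Fix}{\mathbf{Fix}}
\newcommand{\Kar}{\mathbf{Kar}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\svec}{\mathbf{sVect}}
\newcommand{\End}{\textnormal{End}}
\newcommand{\Id}{\textnormal{Id}}
\newcommand{\inv}{\textnormal{inv}}
\newcommand{\even}{\textnormal{ev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bb}[1]{\overline{\overline{#1}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\title{Drinfeld Centre-Crossed Braided Categories by Averaging}
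\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cat{A}$ be the representation category of a finite (super) group $G$. We give a short proof of Wasserman's theorem that $\ZA$-crossed braided fusion categories and (super) $G$-crossed braided fusion categories form equivalent symmetric monoidal 2-categories. Both notions are cases of a single definition, in which morphisms are graded instead of objects. The equivalence then comes down to averaging a retraction over the group.

The Tannakian and super-Tannakian cases are proved together, and the equivalence does not depend on semi-simplicity. Functors of $G$-crossed categories are equivariant up to coherent isomorphism. We show that this cannot be replaced by strict equivariance.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article gives a short proof of the main theorem of \cite{W}. The Drinfeld centre $\ZA$ of a symmetric fusion category $\cat{A}$ has a symmetric tensor product $\otimes_s$ besides its usual product $\otimes_c$ \cite{Wa,Wb}. Wasserman defined $\ZA$-crossed braided categories to be categories enriched over $\otimes_s$ and braided with respect to $\otimes_c$. He showed that, under Tannaka duality, they correspond to Turaev's $G$-crossed braided categories \cite{Tur} or to a super version of these. The correspondence is given by a linearisation $\bb{(-)}$ and a fixed point construction $\Fix$, and is stated here as Theorem \ref{main}.

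The proof in \cite{W} derives the axioms of each notion from those of the other. It obtains the $G$-grading from an analysis of minimal idempotents and simple objects, with further parity computations in the super case. It proves essential surjectivity by constructing monomorphisms in an abelian category. In the Tannakian case one can also pass through braided fusion categories containing $\cat{A}$, by combining \cite{Wc} with de-equivariantisation \cite{DGNO}. We use neither argument.

Our starting point is that the two notions satisfy the same axioms, once one grades morphisms instead of objects (Definition \ref{crossed}). Among the resulting \emph{crossed categories}, the $\ZA$-crossed ones have every object fixed by $G$, and the $G$-crossed ones have every idempotent split. The idempotent completion $\Kar$ enforces the second condition and $\Fix$ enforces the first. They come with fully faithful functors
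$$
\cat{K}\longrightarrow \Kar(\cat{K}),\qquad \Fix(\cat{C})\longrightarrow\cat{C},
$$
so neither changes the morphisms. It remains to compare objects, and this takes one averaging argument (Lemma \ref{average}). Semi-simplicity plays no part until the end, where we check that the two fusion conditions match. The super case is absorbed at the outset by shifting the degree of odd vectors.

The statement needs one clarification. In \cite{W} (we refer throughout to the arXiv text of October 2019), functors of $G$-crossed categories are defined to commute strictly with the action, and the version up to isomorphism is mentioned in a remark. We use the latter, which is the usual notion \cite{Gal}. The comparison functor in \cite{W} is itself of this kind. Proposition \ref{strictness} shows that the strict reading of the theorem is false, and proves the part of it that survives.

Several ingredients are borrowed. The two constructions and their comparison functors are Wasserman's, as is the use of orbit sums and of tensoring with the regular representation. Our shift of degrees is implicit in his formula for the hom-objects of $\Fix$. Producing a $G$-crossed category by splitting idempotents in a category with a $G$-action on hom-spaces goes back to M\"uger \cite{Mug}, and Morrison and Penneys \cite{MP} describe de-equivariantisation through enrichment. That equivariant objects form a category enriched in representations is well known \cite[Section 28.4]{RW}. Averaging is Maschke's argument, familiar from equivariantisation \cite[Section 4]{DGNO}. What we add is the common definition, and the reduction of the whole theorem to it.

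In Section \ref{defs} we recall the two notions and rewrite them as crossed categories. Section \ref{proof} proves the theorem. The appendix records two standard facts.

\section{$\ZA$-crossed braided categories}\label{defs}

\begin{notation}
We work over $\C$. Fix a finite group $G$ and a central element $\omega$ with $\omega^2=e$, and put $\Gamma=G/\langle\omega\rangle$. Let $\cat{S}$ be $\Vect$ if $\omega=e$ and $\svec$ otherwise, with all spaces finite dimensional. Let $\cat{A}$ be the category of representations of $G$ in $\cat{S}$ on which $\omega$ acts as the parity operator. Every symmetric fusion category has this form \cite{Del}.

Unless stated otherwise, categories, functors and monoidal structures are enriched in $\cat{S}$, so the Koszul sign rule applies. Isomorphisms, idempotents, retractions, natural transformations and dualities are even. We write $\cat{C}^\even$ for the category of even morphisms of $\cat{C}$. The idempotent completion $\Kar(\cat{C})$ has objects $(x,p)$, with $p$ an idempotent on $x$, and hom-spaces $q\,\cat{C}(x,y)\,p$. The product $\cat{C}\times\cat{D}$ has pairs as objects and hom-spaces $\cat{C}(x,x')\otimes\cat{D}(y,y')$, spanned by elements $f\boxtimes f'$.
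\end{notation}

\subsection{The two definitions}

\subsubsection{The Drinfeld centre in coordinates}
We use the following description of $\ZA$ from \cite{Wa}. Its objects are representations $V=\bigoplus_g V_{[g]}$ with $hV_{[g]}=V_{[hgh^{-1}]}$. The product $\otimes_c$ is convolution, with braiding $v\otimes w\mapsto gw\otimes v$ for $v\in V_{[g]}$. For $V$ and $W$ of pure parity, $V\otimes_sW$ has fibre $V_{[\omega^{|W|}g]}\otimes W_{[\omega^{|V|}g]}$ over $g$, and its associator and symmetry come from $\cat{A}$.

Give a vector $v\in V_{[g]}$ of parity $|v|$ the \emph{degree} $\omega^{|v|}g$, and write $V_g$ for the part of degree $g$. Substituting, we find in both cases
$$
(V\otimes_cW)_g=\bigoplus_{ab=g}V_a\otimes W_b,\qquad (V\otimes_sW)_g=V_g\otimes W_g,
$$
and the braiding of $\otimes_c$ becomes
\begin{equation}\label{zbraid}
v\otimes w\mapsto(-1)^{|v||w|}\,gw\otimes v\qquad(v\in V_g).
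\end{equation}
The units are $\I_c=\C$, in degree $e$, and $\I_s=\C[G]$, with the conjugation action. The interchange maps of \cite{Wb} between $(V\otimes_cV')\otimes_s(W\otimes_cW')$ and $(V\otimes_sW)\otimes_c(V'\otimes_sW')$ swap the middle factors in $\cat{S}$, and then project or include.

\subsubsection{$\ZA$-crossed and $G$-crossed categories}
For categories enriched over $\ZA_s=(\ZA,\otimes_s)$, the products $\boxtimes_s$ and $\boxtimes_c$ are the Cauchy completions of the categories of pairs, with hom-objects multiplied by $\otimes_s$ and $\otimes_c$ respectively. Composition in the second uses the interchange map. The braiding \eqref{zbraid} gives a swap functor $B$ for $\boxtimes_c$.

\begin{df}[\cite{W}]\label{zdef}
A \emph{$\ZA$-crossed braided category} is a category $\cat{K}$ enriched and tensored over $\ZA_s$, with enriched functors $\otimes\colon\cat{K}\boxtimes_c\cat{K}\to\cat{K}$ and $\I\colon\cat{A}\to\cat{K}$, associators, unitors and a braiding $\beta\colon\otimes\Rightarrow\otimes\circ B$, satisfying the pentagon, triangle and hexagon equations. Here $\cat{A}$ is enriched over $\cat{A}\subset\ZA$. It is \emph{fusion} if $\I$ is fully faithful and the underlying linear category is rigid and semi-simple with finitely many simples. The fusion categories, braided monoidal enriched functors and monoidal enriched transformations form the 2-category $\ZXBF$.
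\end{df}

\begin{df}[\cite{Tur,W}]\label{gdef}
A \emph{(super) $G$-crossed braided category} is a monoidal category $\cat{C}=\bigoplus_g\cat{C}_g$, tensored over $\cat{S}$, with $\one\in\cat{C}_e$ and $\cat{C}_g\otimes\cat{C}_h\subset\cat{C}_{gh}$. It carries an action of $G$ by monoidal automorphisms, with $g\cat{C}_h=\cat{C}_{ghg^{-1}}$, in which $\omega$ is the \emph{parity functor}: the strict monoidal functor that fixes objects and multiplies $f$ by $(-1)^{|f|}$. It also carries natural isomorphisms $x\otimes y\to gy\otimes x$ for $x\in\cat{C}_g$, which are preserved by the action and satisfy the hexagon equations. It is \emph{fusion} if $\cat{C}^\even$ is rigid and semi-simple, with finitely many simples and simple unit. The fusion categories, with the crossed functors and 2-morphisms of Definition \ref{functors}, form the 2-category $\GXBF$.
\end{df}

\subsection{Crossed categories}

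\subsubsection{A common definition}
We suppress associators, unitors and the constraints of monoidal functors.

\begin{df}\label{crossed}
A \emph{crossed category} is a monoidal category $\cat{C}$ with the following data.
\begin{enumerate}[(i)]
\item Gradings $\cat{C}(x,y)=\bigoplus_g\cat{C}(x,y)_g$. Morphisms of degree $g$ compose to degree $g$, and morphisms of different degrees compose to zero. The tensor product multiplies degrees, and $1_\one$ has degree $e$. We write $\epsilon_g$ for the degree $g$ part of an identity morphism. Thus $\epsilon_gf=f\epsilon_g$ is the degree $g$ part of $f$.
\item An action of $G$ by monoidal automorphisms that conjugates degrees, in which $\omega$ is the parity functor.
\item Isomorphisms $\beta^g_{x,y}\colon(x\otimes y,\epsilon_g\otimes1)\to(gy\otimes x,1\otimes\epsilon_g)$ in $\Kar(\cat{C})$, such that
\begin{align}
\beta^g(f\otimes f')&=(-1)^{|f||f'|}(gf'\otimes f)\beta^g,\label{b1}\\
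h(\beta^g_{x,y})&=\beta^{hgh^{-1}}_{hx,hy},\label{b2}\\
\beta^g_{x,y\otimes z}&=(1\otimes\beta^g_{x,z})(\beta^g_{x,y}\otimes1),\label{b3}\\
\beta^{gh}_{x\otimes y,z}(\epsilon_g\otimes\epsilon_h\otimes1)&=(\beta^g_{x,hz}\otimes1)(1\otimes\beta^h_{y,z}).\label{b4}
\end{align}
\end{enumerate}
\end{df}

\begin{df}\label{functors}
A \emph{crossed functor} is a degree-preserving monoidal functor $F$ with monoidal natural isomorphisms $\phi_g\colon gF\Rightarrow Fg$, such that
$$
\phi_{gh,x}=\phi_{g,hx}\,g(\phi_{h,x}),\qquad\phi_\omega=1,\qquad F(\beta^g_{x,y})=(\phi_{g,y}\otimes1)\beta^g_{Fx,Fy}.
$$
It is \emph{strict} if all $\phi_g$ are identities. A \emph{2-morphism} $(F,\phi)\Rightarrow(F',\phi')$ is a monoidal natural transformation $\kappa$ with $\phi'_{g,x}\,g(\kappa_x)=\kappa_{gx}\,\phi_{g,x}$.
\end{df}

\subsubsection{Fixed categories}
A crossed category $\cat{K}$ is \emph{fixed} if every $g$ is strict monoidal and fixes all objects. Its hom-spaces are then objects of $\ZA$. The invariant morphisms are even, and form a category $\cat{K}^\inv$.

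We call a fixed category \emph{complete} if $\cat{K}^\inv$ has direct sums and splits idempotents, and $\cat{K}$ is \emph{tensored}. The last condition is the usual enriched one. It says that for $V\in\ZA$ and $k\in\cat{K}$ there are an object $V\cdot k$ and a morphism
$$
V\to\cat{K}(k,V\cdot k),\qquad v\mapsto\iota_v,
$$
in $\ZA$, such that every degree-preserving linear map $V\to\cat{K}(k,l)$ is $v\mapsto f\iota_v$ for a unique $f\colon V\cdot k\to l$.

Let $W\in\cat{A}$. Degree-preserving maps out of $W\otimes_c\I_s$ are the same as linear maps out of $W$. So $(W\otimes_c\I_s)\cdot k$ is a direct sum in $\cat{K}$ of copies of $k$, one for each homogeneous basis vector of $W$, with a parity shift for the odd ones. Taking $W=\C[\Gamma]$ with left translation gives a direct sum $Rk=\bigoplus_{\gamma\in\Gamma}k$ whose inclusions and projections satisfy
\begin{equation}\label{regular}
g(\iota_\gamma)=\iota_{g\gamma},\qquad g(\pi_\gamma)=\pi_{g\gamma}.
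\end{equation}

\begin{prop}\label{zdict}
The 2-category $\ZXBF$ is that of complete fixed categories $\cat{K}$ such that $\End(\one)=\C$ and $\cat{K}^\inv$ is rigid and semi-simple with finitely many simples, together with strict crossed functors and 2-morphisms.
\end{prop}

\begin{proof}
We write out Definition \ref{zdef} in coordinates. A morphism $\I_s\to V$ is the same as an invariant vector, namely the image of $\sum_gg$. A morphism out of $V\otimes_sW$ is a morphism out of $V\otimes W$ that vanishes on unequal degrees. So a $\ZA_s$-enriched category is a category with gradings and an action as in (i) and (ii), without the tensor product, in which all objects are fixed. Its underlying linear category is $\cat{K}^\inv$. Enriched functors are the equivariant degree-preserving ones, and enriched transformations are the invariant ones.

Direct sums, retracts and tensors with dualisable objects are absolute colimits \cite{Str}. Enriched functors into a complete category, and transformations between them, therefore extend essentially uniquely over objects built by these operations. Thus $\otimes$ may be given on the category of pairs. That category is $\cat{K}\times\cat{K}$, with degrees multiplied, so we obtain a monoidal structure as in (i) and (ii). Likewise $\I$ may be given on the unit of $\cat{A}$, which generates $\cat{A}$ under tensors. It amounts to an object $\one$ whose identity has degree $e$, and is fully faithful exactly when $\End(\one)=\C$.

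By \eqref{zbraid}, a braiding is a family of invariant isomorphisms $\beta_{x,y}\colon x\otimes y\to y\otimes x$ that satisfy the ordinary hexagons and
$$
\beta(f\otimes f')=(-1)^{|f||f'|}(gf'\otimes f)\beta\qquad\text{for $f$ of degree $g$.}
$$
Put $\beta^g=\beta(\epsilon_g\otimes1)$, so that $\beta=\sum_g\beta^g$. The displayed equation becomes \eqref{b1}, invariance becomes \eqref{b2}, and the components of the hexagons are \eqref{b3} and \eqref{b4}. The conditions on functors and transformations become Definition \ref{functors} with $\phi=1$.
\end{proof}

\subsubsection{Split categories}
A crossed category is \emph{split} if it splits idempotents and is tensored over $\cat{S}$. The latter means that it has direct sums and, when $\omega\neq e$, parity shifts.

\begin{prop}\label{gdict}
The objects of $\GXBF$ are the split categories $\cat{C}$ such that $\End(\one)=\C$ and $\cat{C}^\even$ is rigid and semi-simple with finitely many simples.
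\end{prop}

\begin{proof}
Splitting the $\epsilon_g$ writes every object as $x=\bigoplus_gx_g$, and so gives $\cat{C}=\bigoplus_g\cat{C}_g$. For $x\in\cat{C}_g$, the map $\beta^g_{x,y}$ is an isomorphism $x\otimes y\to gy\otimes x$, and \eqref{b1}--\eqref{b4} are the axioms of Definition \ref{gdef}. Conversely, put $\cat{C}(x,y)_g=\cat{C}(x_g,y_g)$, and let $\beta^g$ be the given braiding on the summand $x_g\otimes y$.

The unit is simple exactly when the even part of $\End(\one)$ is $\C$. The odd part always vanishes. Indeed, for odd $f$, semi-simplicity gives an odd $s$ with $f=fsf$, and $fsf=0$ because $\End(\one)$ is supercommutative.
\end{proof}

\subsection{The two products}\label{products}
For crossed categories $\cat{C}$ and $\cat{D}$, put $\Delta=\sum_g\epsilon_g\boxtimes\epsilon_g$. Let $\cat{C}\boxtimes_G\cat{D}$ be the full subcategory of $\Kar(\cat{C}\times\cat{D})$ on the objects $(x,y;p)$ with $\Delta p=p$. Its morphisms lie in $\bigoplus_g\cat{C}(x,x')_g\otimes\cat{D}(y,y')_g$, which grades them. It is closed under the componentwise tensor product and action, and the maps $\beta^g\boxtimes\beta^g$ satisfy \eqref{b1}--\eqref{b4} because each factor does. So it is a crossed category.

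For split categories this is the degreewise product $\bigoplus_g\cat{C}_g\boxtimes\cat{D}_g$ of \cite{W}. For complete fixed categories, the objects $(k,l;\Delta)$ have the hom-objects $\cat{K}(k,k')\otimes_s\cat{L}(l,l')$. Hence $\cat{K}\boxtimes_s\cat{L}$, with its componentwise structure, is the full subcategory of $\cat{K}\boxtimes_G\cat{L}$ on which $p$ is invariant. In neither case do further objects need to be adjoined. A sum $(x,y;p)\oplus(x',y';p')$ is a retract of $(x\oplus x',y\oplus y';\Delta)$, and parity shifts and tensors are formed in the first factor.

The unit for $\boxtimes_s$ is the self-enrichment $\cat{Z}$ of $\ZA_s$. Its morphisms are all degree-preserving linear maps, and it is a fixed category under $\otimes_c$ and \eqref{zbraid}. The unit for $\boxtimes_G$ is $\Kar(\cat{Z})$, a model for $G$-graded (super) vector spaces. For both products, the associator, swap and unitor are
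$$
((x,y;p),z;q)\mapsto(x,(y,z;\Delta);q),\quad(x,y;p)\mapsto(y,x;p),\quad x\mapsto(\I_s,x;\Delta).
$$
The monoidal constraint of the unitor is the multiplication of $\I_s=\C[G]$.

An object of an iterated product is a tuple of objects with nested idempotents. Keeping only the outermost idempotent defines the \emph{flattening} functor to $\Kar(\cat{C}_1\times\dots\times\cat{C}_n)$. It is fully faithful, and preserves tensor products, actions and braidings on the nose. Two objects with the same flattening are related by a \emph{canonical isomorphism}, the unique one that flattens to the identity. These isomorphisms supply the remaining constraints of the two symmetric monoidal structures, such as the pentagonators.

\section{The equivalence with (super) $G$-crossed braided categories}\label{proof}

This section proves the following.

\begin{thm}\label{main}
For every finite group or super-group, the 2-functor
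$$
\bb{(-)}\colon(\ZXBF,\boxtimes_s)\longrightarrow(\GXBF,\boxtimes_G)
$$
is a symmetric monoidal equivalence, with inverse $\Fix$.
\end{thm}

We describe the two constructions in Sections \ref{kar} and \ref{fix}, and compare them in Section \ref{equiv}.

\subsection{From $\ZA$-crossed to $G$-crossed}\label{kar}
The linearisation $\bb{\cat{K}}$ of \cite{W} replaces each hom-object by its underlying (super) vector space, and then takes the Cauchy completion. The first step is the rewriting in Proposition \ref{zdict}, and $\cat{K}$ already has direct sums. So $\bb{\cat{K}}=\Kar(\cat{K})$.

\begin{lem}\label{karlem}
$\Kar$ is a 2-functor on crossed categories, and the inclusions $I\colon\cat{C}\to\Kar(\cat{C})$ are strict and 2-natural. If $\cat{K}$ is complete, then $\Kar(\cat{K})$ is split.
\end{lem}

\begin{proof}
The hom-spaces $q\,\cat{C}(x,y)\,p$ are graded, since the $\epsilon_g$ commute with all morphisms. Put
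$$
(x,p)\otimes(y,q)=(x\otimes y,p\otimes q),\qquad g(x,p)=(gx,gp),\qquad F(x,p)=(Fx,Fp).
$$
Restrict each natural transformation, including $\beta^g$, $\phi_g$ and $\kappa$, by composing with the idempotents. Every axiom is then the corresponding axiom in $\cat{C}$, composed with an idempotent.

If $\cat{K}$ is complete, $\Kar(\cat{K})$ has direct sums. When $\omega\neq e$ there is a non-zero odd $W\in\cat{A}$, and a parity shift of $k$ is a retract of $(W\otimes_c\I_s)\cdot k$.
\end{proof}

\subsection{From $G$-crossed to $\ZA$-crossed}\label{fix}

\begin{df}
For a crossed category $\cat{C}$, the objects of $\Fix(\cat{C})$ are pairs $(x,u)$, where the $u_g\colon gx\to x$ are isomorphisms with $u_{gh}=u_g\,g(u_h)$ and $u_\omega=1$. The morphisms are all morphisms of $\cat{C}$, with their degrees. The tensor product, the action on morphisms and the braiding are
$$
(x,u)\otimes(y,u')=(x\otimes y,u\otimes u'),\quad g*f=u'_g\,g(f)\,u_g^{-1},\quad\tilde\beta^g=(u'_g\otimes1)\beta^g_{x,y}.
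$$
We write $U\colon\Fix(\cat{C})\to\cat{C}$ for the forgetful functor, with $\phi_g=u_g$.
\end{df}

This is the $G$-fixed category of \cite{W}. The normalisation $u_\omega=1$, left implicit there, makes $\omega$ act on hom-spaces by parity.

\begin{lem}\label{fixlem}
\begin{enumerate}[(a)]
\item $\Fix(\cat{C})$ is a fixed category, and $U$ is a fully faithful crossed functor.
\item A crossed functor $F$ from a fixed category to $\cat{C}$ equals $U\tilde F$ for a unique strict $\tilde F$, and 2-morphisms lift uniquely too. Hence $\Fix$ is a 2-functor, with $\Fix(F)=\widetilde{FU}$, and $U$ is 2-natural.
\item If $\cat{C}$ is split, then $\Fix(\cat{C})$ is complete.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The conditions on $u$ make $*$ an action as in Definition \ref{crossed}(ii). Equations \eqref{b1} and \eqref{b3} for $\tilde\beta$ are those for $\beta$, composed with $u_g$. For \eqref{b2}, put $g'=hgh^{-1}$. By \eqref{b2} and \eqref{b1} in $\cat{C}$,
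$$
h*\tilde\beta^g=\big(u_h\,h(u_g)\,g'(u_h)^{-1}\otimes1\big)\beta^{g'}=\big(u_{g'h}\,g'(u_h)^{-1}\otimes1\big)\beta^{g'}=\tilde\beta^{g'}.
$$
For \eqref{b4}, use \eqref{b1} to move $u_h$ past $\beta^g$:
$$
(\tilde\beta^g_{x,z}\otimes1)(1\otimes\tilde\beta^h_{y,z})=\big(u_g\,g(u_h)\otimes1\otimes1\big)(\beta^g_{x,hz}\otimes1)(1\otimes\beta^h_{y,z}).
$$
Now apply $u_g\,g(u_h)=u_{gh}$ and \eqref{b4} in $\cat{C}$. The axioms for $U$ hold by construction.

(b) We are forced to take $\tilde Fk=(Fk,\phi_{-,k})$. Naturality of $\phi$ says that $\tilde F$ is equivariant, and monoidality of $\phi$ says that its constraints are invariant. The last equation for a crossed functor says that $\tilde F$ preserves the braiding. The equation for a 2-morphism says that its components are invariant.

(c) Direct sums are formed in $\cat{C}$. If an invariant idempotent on $(x,u)$ splits in $\cat{C}$ as $ir$, then the maps $r\,u_g\,g(i)$ make its image an object of $\Fix(\cat{C})$, with $i$ and $r$ invariant.

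For $V\in\ZA$, put $y=\bigoplus_gV_g\otimes x_g$. The evident maps $\iota_v\colon x\to y$ have the universal property of $V\cdot x$ in $\cat{C}$. So do the maps $g(\iota_{g^{-1}v})u_g^{-1}\colon x\to gy$. Hence there is a unique isomorphism $u'_g\colon gy\to y$ with $u'_g\,g(\iota_v)\,u_g^{-1}=\iota_{gv}$. Uniqueness gives $u'_{gh}=u'_g\,g(u'_h)$ and $u'_\omega=1$. Thus $(y,u')$ is the tensor $V\cdot(x,u)$.
\end{proof}

\subsection{Equivalence between $\ZXBF$ and $\GXBF$}\label{equiv}

\subsubsection{Averaging}
Since $\omega$ fixes objects and even morphisms, $\Gamma$ acts on these.

\begin{lem}\label{average}
Let $F\colon\cat{K}\to\cat{L}$ be a fully faithful strict functor of fixed categories, with $\cat{K}$ complete. If $l$ is a retract of $Fk$, then $l$ is a retract of $F(Rk)$ in $\cat{L}^\inv$, and is invariantly isomorphic to an object in the image of $F$.
\end{lem}

\begin{proof}
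Let $i\colon l\to Fk$ and $r\colon Fk\to l$ satisfy $ri=1$. Put
$$
\hat\imath=\sum_{\gamma\in\Gamma}F(\iota_\gamma)\,\gamma(i),\qquad\hat r=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma(r)\,F(\pi_\gamma).
$$
Both are invariant by \eqref{regular}, and $\hat r\hat\imath=|\Gamma|^{-1}\sum_\gamma\gamma(ri)=1$. The idempotent $\hat\imath\hat r$ is the image under $F$ of an invariant idempotent on $Rk$. That idempotent splits in $\cat{K}^\inv$, through $k'$ say. Then $Fk'$ and $l$ split the same idempotent in $\cat{L}^\inv$, so they are isomorphic there.
\end{proof}

\subsubsection{The two composites}

\begin{prop}\label{inverse}
$\Kar$ and $\Fix$ are mutually inverse equivalences between complete fixed categories, with strict crossed functors, and split categories, with all crossed functors.
\end{prop}

\begin{proof}
Let $\cat{K}$ be complete, and let $H=\tilde I\colon\cat{K}\to\Fix(\Kar(\cat{K}))$ be the lift of the inclusion. It is fully faithful, and is 2-natural by the uniqueness in Lemma \ref{fixlem}(b). Any object $((k,p),u)$ of the target is a retract of $Hk$, because the morphisms of $\Fix$ are all those of $\Kar(\cat{K})$. By Lemmas \ref{average} and \ref{invert}, $H$ is an equivalence with a strict inverse.

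Let $\cat{C}$ be split, and consider the 2-natural, fully faithful crossed functors
$$
\Kar(\Fix(\cat{C}))\xrightarrow{\ \Kar(U)\ }\Kar(\cat{C})\xleftarrow{\ I\ }\cat{C}.
$$
The functor $I$ is essentially surjective because idempotents split. So is $\Kar(U)$, because each $x\in\cat{C}$ is a retract of $\bigoplus_{\gamma\in\Gamma}\gamma x$, which becomes an object of $\Fix(\cat{C})$ when $u_g$ permutes the summands. Both are equivalences by Lemma \ref{invert}. Hence $\Fix\circ\Kar\simeq\Id$ and $\Kar\circ\Fix\simeq\Id$.
\end{proof}

\subsubsection{The fusion conditions}

\begin{lem}\label{fusion}
A complete fixed category $\cat{K}$ is fusion if and only if $\Kar(\cat{K})$ is.
\end{lem}

\begin{proof}
We compare the conditions in Propositions \ref{zdict} and \ref{gdict}, using Lemma \ref{regularcrit}. The algebra $\End(\one)$ is the same in both categories.

\emph{Semi-simplicity.} If $f$ is invariant and $fsf=f$ with $s$ even, the average of $s$ over $\Gamma$ is an invariant solution of the same equation. Conversely, suppose $\cat{K}^\inv$ is semi-simple, and let $f\colon(k,p)\to(l,q)$ be even. The morphism $\hat f=\sum_\gamma\iota_\gamma\,\gamma(f)\,\pi_\gamma\colon Rk\to Rl$ is invariant, so $\hat f\hat s\hat f=\hat f$ for some $\hat s$. Then $s=p\,\pi_e\hat s\iota_e\,q$ satisfies $fsf=f$.

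\emph{Finiteness.} A generator of $\cat{K}^\inv$ generates $\Kar(\cat{K})^\even$. If $(k,p)$ generates the latter, then $Rk$ generates the former, by Lemma \ref{average} with $F=\Id$.

\emph{Rigidity.} If $k^*$ is a dual of $k$, then $(k^*,p^*)$ is a dual of $(k,p)$. Conversely, let $y$ be a dual of $k$ in $\Kar(\cat{K})$. Applying $g$ gives another dual $gy$ of $k$. So there is a unique isomorphism $u_g\colon gy\to y$ matching the evaluations and coevaluations. By uniqueness $(y,u)$ is an object of $\Fix(\Kar(\cat{K}))$, and the evaluation and coevaluation are invariant. Since $H$ is an equivalence, $k$ has a dual in $\cat{K}^\inv$.
\end{proof}

\subsubsection{The symmetric monoidal structure}

\begin{prop}\label{monoidal}
$\Kar$ is a symmetric monoidal 2-functor from $\boxtimes_s$ to $\boxtimes_G$.
\end{prop}

\begin{proof}
It takes the unit $\cat{Z}$ to the unit $\Kar(\cat{Z})$. Define
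$$
J\colon\Kar(\cat{K}\boxtimes_s\cat{L})\to\Kar(\cat{K})\boxtimes_G\Kar(\cat{L}),\qquad((k,l;p),q)\mapsto((k,1),(l,1);q),
$$
to be the identity on morphisms. This is a strict crossed functor, 2-natural in $\cat{K}$ and $\cat{L}$. Extend flattening so that it also discards inner idempotents introduced by $\Kar$. Both sides then flatten onto $\cat{K}\boxtimes_G\cat{L}$; for the source, take $p=\Delta$. As $J$ commutes with flattening, it is an equivalence.

Each coherence diagram compares two composites of $J$'s, associators, swaps and unitors. Flattening turns $J$ and the associators into identities. The two composites therefore flatten to the same monoidal functor, which permutes factors and inserts copies of $\I_s$. We fill the diagram with the canonical isomorphisms of Section \ref{products}. These are natural, monoidal and equivariant, since this can be tested after flattening. Every remaining axiom equates two pastings of canonical isomorphisms, and holds because both sides flatten to the identity.
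\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{fusion}, $\Kar$ preserves fusion categories. So does $\Fix$, by the same lemma and $\Kar(\Fix(\cat{C}))\simeq\cat{C}$. Proposition \ref{inverse} thus restricts to an equivalence $\ZXBF\simeq\GXBF$.

The product $\boxtimes_G$ preserves fusion categories, because tensor products of semi-simple complex (super)algebras are semi-simple and duals are formed componentwise. By $J$ and Lemma \ref{fusion}, so does $\boxtimes_s$. The equivalence is therefore symmetric monoidal by Proposition \ref{monoidal}. Finally, a symmetric monoidal 2-functor that is an equivalence of the underlying 2-categories is a symmetric monoidal equivalence \cite[Theorem 2.25]{SP}, so the inverse $\Fix$ is symmetric monoidal as well.
\end{proof}

\subsection{Strictly equivariant functors}

\begin{prop}\label{strictness}
Suppose only strict crossed functors are admitted in $\GXBF$. Then $\bb{(-)}$ is still symmetric monoidal and an equivalence on all hom-categories. It is not essentially surjective when $\omega=e$ and $G$ is non-trivial.
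\end{prop}

\begin{proof}
The strict functors form a full subcategory of each hom-category, and the equivalence on hom-categories given by Theorem \ref{main} lands in it. The functor $J$ is strict, and has a strict inverse that keeps the outermost idempotent and takes $p=\Delta$. This proves the first claim.

For the second, let $\cat{C}$ be $\Vect$, in degree $e$, with the trivial action. In any fusion $\cat{K}$ the morphisms $\iota_g\colon\one\to R\one$ are distinct. A strict functor $F\colon\bb{\cat{K}}\to\cat{C}$ satisfies $F(\iota_g)=gF(\iota_e)=F(\iota_e)$, so it is not faithful.
\end{proof}

\appendix
\section{Appendix}
\setcounter{thm}{0}
\renewcommand{\thethm}{\thesection.\arabic{thm}}

\begin{lem}\label{invert}
A fully faithful, essentially surjective crossed functor $F$ has an inverse crossed functor, up to invertible 2-morphisms. The inverse can be chosen strict if $F$ is a strict functor of fixed categories and every object is invariantly isomorphic to one in the image.
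\end{lem}

\begin{proof}
Choose objects $Ey$ and isomorphisms $\theta_y\colon FEy\to y$. By full faithfulness there is a unique way to make $E$ a monoidal functor with $\theta$ a monoidal transformation, and a unique $\phi^E$ with
$$
\theta_{gy}\,F(\phi^E_{g,y})\,\phi^F_{g,Ey}=g(\theta_y).
$$
The axioms for $E$ hold because they hold after applying $F$. The isomorphism $EF\cong\Id$ is the preimage of $\theta F$. In the second situation choose $\theta$ invariant; the equation then gives $\phi^E=1$.
\end{proof}

\begin{lem}\label{regularcrit}
An additive, idempotent complete $\C$-linear category with finite dimensional hom-spaces is semi-simple if and only if for every morphism $f$ there is an $s$ with $fsf=f$. It then has finitely many simples if and only if it has a \emph{generator}, that is, an object $z$ such that every object is a retract of some $z^{\oplus n}$.
\end{lem}

\begin{proof}
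If $fsf=f$, then $f$ maps the image of the idempotent $sf$ isomorphically onto the image of the idempotent $fs$, and vanishes on the complement. So the condition says that every morphism is a projection onto a summand followed by an inclusion of a summand. Equivalently, the category is abelian and all short exact sequences split. Objects then have finite length, as endomorphism algebras are finite dimensional. A generator is an object that contains every simple.
\end{proof}

\end{document}
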